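\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{rmrk}[thrm]{Remark}
\newtheorem{dfn}[thrm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H^1}
\newcommand{\mS}{\mathcal S}
\newcommand{\mX}{\mathcal X}
\newcommand{\mH}{\mathcal H}
\newcommand{\mA}{\mathcal A}
\newcommand{\bN}{\boldsymbol N}
\newcommand{\nuX}{\boldsymbol{\nu}^H}
\newcommand{\pb}{\overline p}
\newcommand{\qb}{\overline q}
\newcommand{\ob}{\overline \omega}
\newcommand{\la}{\lambda}
\newcommand{\vt}{\vartheta}
\newcommand{\p}{\partial}
\newcommand{\del}{\nabla^{H,\mS}}
\newcommand{\fv}{\mathcal V^{H}_I(\mS;\mathcal X)}
\newcommand{\sv}{\mathcal V^{H}_{II}(\mS;\mathcal X)}

\begin{document}

\title[The second variation of the $H$-perimeter]
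{A short proof of the second variation formula for $H$-minimal
surfaces in the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Heisenberg group. Horizontal Gauss map. Second variation of
the horizontal perimeter. Stability inequality}

\maketitle

\tableofcontents

\section{\textbf{Introduction}}

This note contains an elementary proof of the second variation
formula which Danielli, Garofalo and Nhieu obtained in
\cite[Theorem 15.2]{DGN} for the horizontal perimeter in the
Heisenberg group $\HH$. The formula owes much of its interest to the
Bernstein problem. In $\HH$ there are entire $H$-minimal graphs which
do not minimize the perimeter \cite{DGN2}, and it is stability that
singles out the vertical planes among those without characteristic
points, see \cite{DGNP}, \cite{BSV}, \cite{HRR}.

Let us recall the result, postponing the notation to section
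\ref{S:surf}. Suppose that a $C^2$ $H$-minimal surface $\mS$ is
deformed into $\mS+\la\mX$, where $\mX$ is an arbitrary vector field
with compact support away from the characteristic set. Then the second
variation of the $H$-perimeter is
\begin{equation}\label{sv0}
\sv\ =\ \int_\mS \Big\{|\del F|^2+(2\mA-\ob^2)F^2\Big\}\,d\sigma_H\ ,
\qquad F\ =\ \frac{\langle \mX,\bN\rangle}{\langle\nuX,\bN\rangle}\ .
\end{equation}
In particular, stability is equivalent to an inequality of Hardy type
on $\mS$.

Several derivations of formulas of this kind are known. In
\cite[Sections 13--15]{DGN} the perimeter is expanded to second order
in the three components of $\mX$, and the outcome is reduced to
\eqref{sv0} by means of commutator identities and repeated integration
by parts. The shortest derivation for general surfaces that we know,
and the one closest to ours, is that of Cheng, Hwang, Malchiodi and
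Yang \cite[Section 6]{CHMY}. They treat $C^3$ surfaces in
pseudohermitian $3$-manifolds, using Lie derivatives, a moving frame
extended off the surface, and the structure equations of the
pseudohermitian connection. More general ambient spaces are considered
by Hladky and Pauls \cite{HP}, Galli \cite{Ga} and Montefalcone
\cite{Mo}. Hurtado, Ritor\'e and Rosales \cite{HRR} deform $C^2$
surfaces along Riemannian geodesics, and establish additional
regularity in the characteristic direction. For deformations within
the class of intrinsic graphs one can compute directly, see \cite{BSV},
and complete $C^1$ surfaces are studied in \cite{GR}. Recent treatments
through the Riemannian approximations of the Heisenberg group are found
in \cite{V} and \cite[Section 2]{CKL}. Several of these works cover
situations which are not considered here. Our only aim is to simplify
the proof of \eqref{sv0}, under the hypotheses of \cite{DGN}.

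The argument rests on the following observation. Let $\vt$ be the
contact form of $\HH$, and let $z=x+iy$. The complex $2$-form
\[
\Phi\ =\ i\,\vt\wedge dz
\]
is closed and does not depend on any surface. Its restriction to $\mS$
has the $H$-perimeter measure as its modulus, and the angle $\alpha$
of the horizontal Gauss map as its argument. The variation of $\Phi$ is
thus an exact form, and writing it in polar form produces everything
that is needed, see Lemma \ref{L:basic}. The real part is the first
variation of the perimeter. The imaginary part is the variation of
$\alpha$. The special case of a vertical translation is the identity
which determines the coefficient of $F^2$. After this, \eqref{sv0}
takes a few lines. We use no connection, curvature or commutator,
nothing is extended off the surface, and no third derivative of $\mS$
occurs in any direction. Apart from calculus, the only tool is Stokes'
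theorem.

Some of the ingredients are borrowed. Differentiating the first
variation at a critical point is the classical route, and it is the
one followed in \cite{CHMY}. The representation of the perimeter by a
$2$-form, and of the mean curvature as the derivative of an angle, are
in \cite[Section 2]{CHMY}. Extracting an identity from a translation is
a standard device in the theory of minimal surfaces, and the identity
\eqref{kappa} so obtained is equivalent to
\cite[Corollary 13.3]{DGN}. We have not met elsewhere the use of the
polar form of the variation of $\Phi$. All the facts that we need are
proved below.

\section{\textbf{Surfaces in the Heisenberg group}}\label{S:surf}

In this section we fix the notation, which is that of \cite{DGN}. We
identify $\HH$ with $\R^3$, with coordinates $(x,y,t)$ and with the
Riemannian metric for which the left-invariant vector fields
\[
X_1=\p_x-\frac y2\,\p_t\ ,\qquad X_2=\p_y+\frac x2\,\p_t\ ,\qquad T=\p_t
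\]
are orthonormal. The dual coframe is $\{dx,dy,\vt\}$, where
\[
\vt\ =\ dt+\frac{y\,dx-x\,dy}{2}\ ,\qquad d\vt\ =\ -\,dx\wedge dy\ .
\]

Let $\mS$ be an oriented, immersed $C^2$ surface, with (non-unit)
normal $\bN=pX_1+qX_2+\omega T$, and let $W=\sqrt{p^2+q^2}$. The
\emph{characteristic set} is $\Sigma_\mS=\{W=0\}$, and the
\emph{$H$-perimeter measure} is $d\sigma_H=W|\bN|^{-1}d\sigma$, where
$d\sigma$ is the Riemannian area. On $\mS\setminus\Sigma_\mS$ we have
the $C^1$ functions and vector fields
\[
\pb=\frac pW\ ,\quad \qb=\frac qW\ ,\quad \ob=\frac\omega W\ ,\qquad
\nuX=\pb X_1+\qb X_2\ ,\quad Z=\qb X_1-\pb X_2\ .
\]
Here $\nuX$ is the \emph{horizontal Gauss map}, whereas $Z$ is tangent
to $\mS$ and spans the kernel of $\vt$ in $T\mS$. The tangential
horizontal gradient of a function is $\del u=(Zu)Z$, so that
$|\del u|^2=(Zu)^2$. The \emph{$H$-mean curvature} $\mH$, which is the
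tangential horizontal divergence of $\nuX$, and the function $\mA$ in
\eqref{sv0} are
\[
\mH\ =\ \qb\,Z\pb-\pb\,Z\qb\ ,\qquad \mA\ =\ -\,Z\ob\ .
\]
We call $\mS$ \emph{$H$-minimal} if $\mH=0$ on
$\mS\setminus\Sigma_\mS$.

Given $\mX=aX_1+bX_2+kT$, with $a,b,k\in
C^1_0(\mS\setminus\Sigma_\mS)$, we consider the surfaces
$\mS^\la=J_\la(\mS)$, where
\begin{equation}\label{def}
J_\la\ =\ Id+\la\mX\ =\ \Big(x+\la a\,,\ y+\la b\,,\
t+\la k+\la\,\frac{xb-ya}{2}\Big)\ ,
\end{equation}
and we let
\begin{equation}\label{F}
F\ =\ \frac{\langle \mX,\bN\rangle}{\langle\nuX,\bN\rangle}\ =\
\pb\,a+\qb\,b+\ob\,k\ .
\end{equation}
Fix a relatively compact open subset $U$ of $\mS\setminus\Sigma_\mS$
containing the support of $\mX$. For small $\la$, the restriction of
$J_\la$ to $U$ is an immersion without characteristic points. We denote
its $H$-perimeter by $P(\la)$. The rest of $\mS$ does not move.

\begin{dfn}
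The \emph{first} and \emph{second variation} of the $H$-perimeter along
$\mX$ are $\fv=P'(0)$ and $\sv=P''(0)$.
\end{dfn}

\section{\textbf{Some geometric identities}}\label{S:id}

We now express the above quantities by means of differential forms.
From here on all forms are restricted to $\mS\setminus\Sigma_\mS$, and
$\mu$ indicates $d\sigma_H$, regarded as a positive $2$-form. We set
\[
\pb+i\qb\ =\ e^{i\alpha}\ ,\qquad Du\ =\ Zu+\ob\,u\ .
\]
The angle $\alpha$ is a locally defined $C^1$ function, and $d\alpha$
is globally defined.

\begin{lemma}\label{L:forms}
For every $1$-form $\xi$ and every $C^1$ function $u$ one has
\begin{gather}
\Phi\ \overset{def}{=}\ i\,\vt\wedge dz\ =\ e^{i\alpha}\mu\ ,
\label{polar}\\
\vt\wedge\xi\ =\ \xi(Z)\,\mu\ ,\qquad
\pb\,dx+\qb\,dy\ =\ -\,\ob\,\vt\ ,\label{wedge}\\
d(u\vt)\ =\ -\,(Du)\,\mu\ ,\qquad d\alpha\wedge\vt\ =\ \mH\,\mu\ .
\label{dH}
\end{gather}
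\end{lemma}

\begin{proof}[\textbf{Proof}]
Given a positively oriented basis of a tangent plane, take as $\bN$ the
vector product of its two elements. The values of $dy\wedge\vt$,
$\vt\wedge dx$, $dx\wedge dy$ and $\mu$ on this basis are $p$, $q$,
$\omega$ and $W$. Hence
\[
dy\wedge\vt=\pb\,\mu\ ,\qquad \vt\wedge dx=\qb\,\mu\ ,\qquad
dx\wedge dy=\ob\,\mu\ .
\]
This gives \eqref{polar}, and also the first identity in \eqref{wedge},
which it suffices to check for $\xi=dx,dy,\vt$. The second one says that
$\bN$ is normal to $\mS$. Finally, \eqref{dH} follows from
\eqref{wedge}, since $d\vt=-\ob\,\mu$ and $\mH=-Z\alpha$.
\end{proof}

\begin{lemma}\label{L:ibp}
If $u\in C^1_0(\mS\setminus\Sigma_\mS)$, then
\[
\int_\mS (Du)\,\mu\ =\ 0\ ,\qquad \int_\mS d\alpha\wedge du\ =\ 0\ .
\]
\end{lemma}

\begin{proof}[\textbf{Proof}]
The first equation is Stokes' theorem for $u\vt$. For the second, by a
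partition of unity and approximation in $C^1$, we may assume that $u$
is $C^2$ and is supported in a disc where $\alpha$ is single-valued. We
then apply Stokes' theorem to $\alpha\,du$.
\end{proof}

\section{\textbf{First variation of the $H$-perimeter and of the
horizontal Gauss map}}\label{S:fv}

Objects relative to $\mS^\la$ will be pulled back to $\mS$ by $J_\la$
and marked with a subscript $\la$. A dot denotes the derivative at
$\la=0$. With $w=a+ib$, substitution of \eqref{def} gives
\begin{equation}\label{expand}
dz_\la=dz+\la\,dw\ ,\qquad
\vt_\la=\vt+\la\,(dk+b\,dx-a\,dy)+\frac{\la^2}{2}\,(b\,da-a\,db)\ .
\end{equation}
According to \eqref{polar}, $\mu_\la$ and $\alpha_\la$ are the modulus
and the argument of $\Phi_\la=i\,\vt_\la\wedge dz_\la$.

\begin{rmrk}\label{R:reg}
By \eqref{expand}, $\Phi_\la$ is a polynomial in $\la$ whose
coefficients involve only $a,b,k$ and their first derivatives, and
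$\Phi_0\neq0$. This has two consequences.

(i) The variations $\fv$ and $\sv$ are continuous under $C^1$
convergence of $a,b,k$, with supports in a fixed compact subset of
$\mS\setminus\Sigma_\mS$. So are the right-hand sides of \eqref{fv}
and \eqref{sv} below. It is therefore enough to prove these formulas
for $a,b,k\in C^2_0$.

(ii) If $a,b,k$ are $C^2$, the coefficients of $\Phi_\la$ are $C^1$.
Hence $\dot\alpha$ is a $C^1$ function, and the derivative of
$d\alpha_\la$ at $\la=0$ is $d\dot\alpha$.
\end{rmrk}

The next lemma is the heart of the proof. It is a pointwise statement,
and requires no assumption on the support of $\mX$.

\begin{lemma}\label{L:basic}
Let $a,b,k\in C^2(\mS\setminus\Sigma_\mS)$. There is a real $C^1$
$1$-form $\tau$, vanishing where $\mX$ does, such that $\tau(Z)=k$ and
\begin{equation}\label{basic}
\dot\mu\ =\ d\tau+F\,d\alpha\wedge\vt\ ,\qquad
\dot\alpha\,\mu\ =\ d\alpha\wedge\tau-d(F\vt)\ .
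\end{equation}
\end{lemma}

\begin{proof}[\textbf{Proof}]
Since $(b\,dx-a\,dy)\wedge dz=w\,dx\wedge dy=-w\,d\vt$, we find from
\eqref{expand}
\[
\dot\Phi\ =\ i\,(dk\wedge dz-w\,d\vt+\vt\wedge dw)\ =\ d\beta\ ,
\qquad\text{where}\quad \beta\ =\ i\,(k\,dz-w\,\vt)\ .
\]
(This is Cartan's formula for the closed form $\Phi$.) By \eqref{wedge}
and \eqref{F}, the imaginary part of $e^{-i\alpha}\beta$ is
\[
k\,(\pb\,dx+\qb\,dy)-(\pb\,a+\qb\,b)\,\vt\ =\ -\,F\vt\ .
\]
Let $\tau$ be its real part, so that $\beta=e^{i\alpha}(\tau-iF\vt)$.
From $dz(Z)=-ie^{i\alpha}$ and $\vt(Z)=0$ we obtain $\tau(Z)=k$.
Differentiating $\Phi_\la=e^{i\alpha_\la}\mu_\la$, we conclude that
\[
\dot\mu+i\,\dot\alpha\,\mu\ =\ e^{-i\alpha}d\beta\ =\
d(\tau-iF\vt)+i\,d\alpha\wedge(\tau-iF\vt)\ .
\]
The real and imaginary parts of this equation are \eqref{basic}.
\end{proof}

Integrating the first identity in \eqref{basic}, and using \eqref{dH},
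we recover the first variation formula \cite[Theorem 14.3]{DGN}.

\begin{cor}\label{C:fv}
For $a,b,k\in C^1_0(\mS\setminus\Sigma_\mS)$ one has
\begin{equation}\label{fv}
\fv\ =\ \int_\mS F\,d\alpha\wedge\vt\ =\ \int_\mS \mH\,F\,d\sigma_H\ .
\end{equation}
\end{cor}

We turn to the second identity in \eqref{basic}. If $\mS$ is
$H$-minimal, then $d\alpha\wedge\vt=0$. Since $\vt$ does not vanish on
$\mS\setminus\Sigma_\mS$, we have $d\alpha=\kappa\,\vt$ for a
continuous function $\kappa$. By \eqref{wedge},
\begin{equation}\label{dalpha}
d\alpha\wedge\xi\ =\ \kappa\,\xi(Z)\,\mu\qquad
\text{for every $1$-form $\xi$.}
\end{equation}

\begin{cor}\label{C:gauss}
If $\mS$ is $H$-minimal and $a,b,k\in C^2(\mS\setminus\Sigma_\mS)$,
then
\begin{equation}\label{adot}
\dot\alpha\ =\ DF+\kappa\,k\ .
\end{equation}
Furthermore,
\begin{equation}\label{kappa}
\kappa\ =\ \mA-\ob^2\ .
\end{equation}
\end{cor}

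\begin{proof}[\textbf{Proof}]
Equation \eqref{adot} follows from \eqref{basic}, \eqref{dalpha} and
\eqref{dH}. We apply it to $\mX=T$, for which $k=1$ and $F=\ob$. In
this case \eqref{expand} shows that $\Phi_\la=\Phi$, and so
$\dot\alpha=0$. Thus $\kappa=-D\ob=\mA-\ob^2$.
\end{proof}

\section{\textbf{Second variation and stability}}\label{S:sv}

We are now in a position to prove the theorem of Danielli, Garofalo and
Nhieu.

\begin{dfn}
An $H$-minimal surface $\mS$ with $\Sigma_\mS=\varnothing$ is
\emph{stable} if $\sv\geq0$ whenever $a,b,k\in C^2_0(\mS)$.
\end{dfn}

\begin{thrm}\label{T:main}
Let $\mS\subset\HH$ be an oriented $C^2$ $H$-minimal surface. For every
$\mX=aX_1+bX_2+kT$, with $a,b,k\in C^1_0(\mS\setminus\Sigma_\mS)$, and
with $F$ given by \eqref{F}, one has
\begin{equation}\label{sv}
\sv\ =\ \int_\mS\Big\{|\del F|^2+(2\mA-\ob^2)F^2\Big\}\,d\sigma_H\ .
\end{equation}
When $\Sigma_\mS=\varnothing$, the surface is stable if and only if
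\begin{equation}\label{hardy}
\int_\mS(\ob^2-2\mA)F^2\,d\sigma_H\ \leq\ \int_\mS|\del F|^2\,d\sigma_H
\qquad\text{for all}\ F\in C^1_0(\mS)\ .
\end{equation}
\end{thrm}

\begin{proof}[\textbf{Proof}]
In view of Remark \ref{R:reg} we can take $a,b,k\in C^2_0$. The quantity
$xb-ya$ in \eqref{def} is unchanged when $(x,y)$ is replaced by
$(x+\la a,y+\la b)$. Therefore $\mS^{\la+s}$ is obtained from the $C^2$
surface $\mS^\la$ by a deformation of type \eqref{def}, with parameter
$s$ and the same coefficients $a,b,k$. Corollary \ref{C:fv}, applied to
$J_\la(U)$, gives for all small $\la$
\[
P'(\la)\ =\ \int_U F_\la\ d\alpha_\la\wedge\vt_\la\ .
\]
We differentiate at $\la=0$. The term containing $\dot F$ drops out
because $d\alpha\wedge\vt=0$, and we are left with
\[
P''(0)\ =\ \int_\mS F\,d\dot\alpha\wedge\vt\ +\
\int_\mS F\,d\alpha\wedge\dot\vt\ .
\]
By Stokes' theorem for $\dot\alpha F\vt$, and by \eqref{dH}, the first
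integral equals $\int_\mS\dot\alpha\,(DF)\,\mu$. For the second we use
\eqref{dalpha}, noting that \eqref{expand} and \eqref{F} give
\[
\dot\vt(Z)\ =\ Zk+\pb\,a+\qb\,b\ =\ Zk+F-\ob\,k\ .
\]
Inserting \eqref{adot}, we obtain
\begin{align*}
P''(0)\ &=\ \int_\mS\Big\{(DF+\kappa k)\,DF+
\kappa F\,(Zk+F-\ob\,k)\Big\}\,\mu\\
&=\ \int_\mS\Big\{(DF)^2+\kappa F^2+\kappa\,Z(kF)\Big\}\,\mu\ .
\end{align*}
Now observe that
\[
\kappa\,Z(kF)\,\mu\ =\ d\alpha\wedge d(kF)\ ,\qquad
(DF)^2\ =\ (ZF)^2+\mA F^2+D(\ob F^2)\ .
\]
By Lemma \ref{L:ibp}, the forms $d\alpha\wedge d(kF)$ and
$D(\ob F^2)\,\mu$ have integral zero. Hence
\[
P''(0)\ =\ \int_\mS\Big\{(ZF)^2+(\mA+\kappa)F^2\Big\}\,\mu\ ,
\]
and \eqref{sv} follows from \eqref{kappa}.

Suppose finally that $\Sigma_\mS=\varnothing$. By \eqref{sv}, the
inequality \eqref{hardy} implies stability. Conversely, if $\mS$ is
stable, then Remark \ref{R:reg}(i) shows that $\sv\geq0$ also for
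fields of class $C^1_0$. Given $F\in C^1_0(\mS)$, the field $\mX=F\nuX$
is of this class, and the function which \eqref{F} associates with it
is $F$ itself. Thus \eqref{sv} yields \eqref{hardy}.
\end{proof}

\end{document}
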